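\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sa}{\mathrm{sa}}

\begin{document}

\title[Atoms of free convolutions without subordination]{The atoms of operator-valued free convolutions without subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1$ and $X_2$ be selfadjoint operators, free with amalgamation over a von Neumann algebra $\cB$. Belinschi, Bercovici, and Liu described the operator atoms of $X_1+X_2$ using analytic subordination and a noncommutative Julia--Carath\'eodory theorem. We derive their description directly from the definition of freeness, using a few orthogonal projections and no function theory.
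\end{abstract}

\maketitle

\section{Introduction}

Suppose that $X_1$ and $X_2$ are selfadjoint operators. A common eigenvector of $X_1$ and $X_2$ is obviously an eigenvector of $X_1+X_2$. Bercovici and Voiculescu \cite[Theorem 7.4]{BV} showed that, for variables that are free relative to a faithful normal trace state $\tau$, every eigenspace of the sum arises this way: its projection $p$ equals $p_1\wedge p_2$, where $p_j$ projects onto an eigenspace of $X_j$ and $\tau(p_1)+\tau(p_2)=1+\tau(p)$. Belinschi, Bercovici, and Liu \cite[Theorems 3.2 and 3.5]{BBL} extended this to variables that are free relative to a conditional expectation $E$ onto an algebra $\cB$. The eigenvalue is now a selfadjoint element $b\in\cB$, and the projection $p=\ker(X_1+X_2-b)$ is assumed to have an invertible expectation. The conclusion is that $b$ splits as $b_1+b_2$, and that $p$ is related to the projections $p_j=\ker(X_j-b_j)$ through two positive elements $\beta_1,\beta_2\in\cB$. In \cite{BBL}, $b_j$ and $\beta_j$ are the boundary values and angular derivatives of the subordination functions of \cite{V00,BMS}, and they exist by the noncommutative Julia--Carath\'eodory theorem \cite{B17}.

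We give a short proof of both theorems that uses none of these tools. It has two independent steps. In the first, a commutator identity shows, for bounded variables, that one can simply take
\[
b_j=E(X_jp)E(p)^{-1}.
\]
This gives $p=p_1\wedge p_2$, and what remains is a statement about two free projections. In the second step, $\beta_j^{-1}$ is obtained by compressing an explicit projection that dominates $p$, and the required identities are checked by multiplication. The first step is the only one affected by unboundedness.

One correction to the statement is necessary. For unbounded variables, \cite[Theorem 3.5]{BBL} asserts that $b_1$ and $b_2$ belong to $\cB$, but in general they are only affiliated with $\cB$. Section \ref{sec:unbounded} gives a counterexample and determines exactly when they are bounded. They are bounded, in particular, whenever the subordination relation invoked in \cite{BBL} holds, and whenever $\cB$ is finite dimensional, as it is in the applications to polynomials given there.

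The case of a commutative algebra $\cB$ was studied earlier in \cite{B18}, also by subordination. A different approach to the atoms of polynomials in scalar free variables, based on the free field, is found in \cite{ACSY}. The devices we use have precedents. The projection $q$ of Section \ref{sec:free} is the familiar one from the $K$-theory of free groups and of groups acting on trees \cite{PV,JV}. Linnell \cite{Lin} used its commutators to study kernels, and commutators of small rank serve to exclude atoms in \cite{CS,MSY}. The connection between subordination and the branches of a free product Hilbert space was developed by Lenczewski \cite{Len}. The element $h_j$ in Proposition \ref{prop:projections} is a shorted operator in the sense of \cite{AT}. No results from these papers are needed below.

\section{Random variables and their kernels}

Throughout, $(\cA,E,\cB)$ is an operator valued probability space: $\cA$ is a von Neumann algebra, $\cB$ is a von Neumann subalgebra with the same unit, and $E:\cA\to\cB$ is a faithful normal conditional expectation. We write $x>0$ if $x$ is positive and invertible, and $\ker(x)$ for the orthogonal projection onto the null space of $x$.

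We let $\cA$ act on the direct sum $\cH$ of the GNS spaces of the states $\varphi\circ E$, where $\varphi$ runs through the normal states of $\cB$. This representation is faithful and normal. Denote by $\xi_\varphi$ the cyclic vectors, and by $e$ the usual Jones projection, given by $ex\xi_\varphi=E(x)\xi_\varphi$. Then $e$ commutes with $\cB$, and
\begin{equation}\label{eq:e}
exe=E(x)e,\qquad xe=0\ \Longrightarrow\ x=0,\qquad x\in\cA.
\end{equation}
In particular, equalities and inequalities in $\cB$ can be verified after multiplication by $e$.

The space is called \emph{tracial} if $\cA$ has a faithful normal trace state $\tau$ such that $\tau\circ E=\tau$. In this case, the closed, densely defined operators affiliated with $\cA$ form a $*$-algebra $\widetilde\cA$ under the closures of the usual sum and product \cite{MvN}. This algebra does not depend on the faithful normal representation, and it contains the corresponding algebra $\widetilde\cB$. If $X\in\widetilde\cA$ and $y\in\cA$, the composition $Xy$ is already closed, so $Xy\in\cA$ implies that $y\cH$ lies in the domain of $X$. Unbounded random variables, that is, elements of $\widetilde\cA_\sa$, are only considered in the tracial case.

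\begin{lem}\label{lem:support}
Let $p\in\cA$ be a projection such that $E(p)>0$.
\begin{enumerate}
\item If $c\in\cB$ (or $c\in\widetilde\cB$ in the tracial case) and $cp=0$, then $c=0$.
\item In the tracial case, for every $X\in\widetilde\cA$ there exists a positive $y\in\cA$ with range projection $p$ such that $Xy\in\cA$ and $E(y)$ is invertible in $\widetilde\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The projection $u=1-\ker(c)\in\cB$ satisfies $up=0$. Thus $uE(p)=0$, and $u=0$.

(2) Set $Z=Xp$ and $y=p(1+Z^*Z)^{-1}$. The two factors commute, so $y$ is positive with range projection $p$, and $Xy=Z(1+Z^*Z)^{-1}$ is bounded. If $c=\ker(E(y))$, then $E(cyc)=0$. Hence $cy=0$, so $cp=0$, and $c=0$ by (1). Being positive and injective, $E(y)$ has an inverse in $\widetilde\cB$.
\end{proof}

\section{Freeness and invariant subspaces}\label{sec:free}

Let $\cA_1,\cA_2\subset\cA$ be von Neumann subalgebras containing $\cB$. A \emph{reduced word} is a product $a_1\cdots a_n$, $n\ge1$, in which $a_k\in\cA_{i_k}$, $E(a_k)=0$, and $i_k\ne i_{k+1}$. We assume that $\cA_1$ and $\cA_2$ are \emph{$E$-free} \cite{V95}, which means that $E$ vanishes on reduced words. Two random variables $X_1,X_2$ are $E$-free if this holds for the von Neumann algebras $\cA_j=\cB\langle X_j\rangle$ generated by $\cB$ and the spectral projections of $X_j$.

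Denote by $\cW$ the linear span of the reduced words whose last letter is in $\cA_2$, that is, $i_n=2$. The decomposition $a=E(a)+(a-E(a))$ shows that
\begin{equation}\label{eq:W}
\cA_1\cW\subset\cW,\qquad \cA_2(\cB+\cW)\subset\cB+\cW,\qquad E(\cW\cA_1)=\{0\}.
\end{equation}
These relations, and those obtained by exchanging the indices, are all that we use about freeness. Let $q$ and $f_j$ be the projections onto the closed linear spans of $\cW e\cH$ and $\cA_je\cH$, respectively. Clearly, $f_j\ge e$ and $f_j$ commutes with $\cA_j$. By \eqref{eq:e} and \eqref{eq:W}, we have $ea'wae=0$ for $a,a'\in\cA_1$ and $w\in\cW$, and therefore
\begin{equation}\label{eq:fWf}
f_1wf_1=0,\qquad w\in\cW.
\end{equation}
In particular, $eq=0$, so $e+q$ is the projection onto the closed span of $(\cB+\cW)e\cH$. The two inclusions in \eqref{eq:W} now show that
\begin{equation}\label{eq:commute}
q\text{ commutes with }\cA_1,\qquad e+q\text{ commutes with }\cA_2.
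\end{equation}

The following lemma produces the splitting of the eigenvalue.

\begin{lem}\label{lem:commutator}
Let $Y_j$ be a selfadjoint operator affiliated with $\cA_j$, $j=1,2$. Suppose that $y\in\cA_\sa$ and $s\in\cA$ satisfy $Y_1y=Y_2y=s$. Then
\[
s^*E(y)=yE(s)\qquad\text{and}\qquad E(s)^*E(y)=E(y)E(s).
\]
\end{lem}

\begin{proof}
By \eqref{eq:commute}, $q$ commutes with $Y_1$. Thus $\langle yqs\xi,\xi\rangle=\langle Y_1qy\xi,qy\xi\rangle$ is real for every $\xi\in\cH$, so $yqs$ is selfadjoint. Using $Y_2$ instead, we see that $y(e+q)s$ is selfadjoint. The difference is selfadjoint as well, that is, $s^*ey=yes$. Multiply on the right by $e$ and use \eqref{eq:e} to obtain the first identity. Apply $E$ to obtain the second.
\end{proof}

Next, we describe the intersection of two free projections. The idea is to lift the constraint $p_1\xi=\xi$ on the subspace $f_1\cH$. The operator $T_1$ below extends a vector of $f_1\cH$ to the shortest vector that satisfies the remaining constraints.

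\begin{prop}\label{prop:projections}
Let $p_j\in\cA_j$, $j=1,2$, be projections, set $p=p_1\wedge p_2$, and suppose that $E(p)>0$. Then there exist $\beta_1,\beta_2\in\cB$, $\beta_j\ge1$, with the following properties, where $h_j$ is the inverse of $p_j\beta_jp_j$ in the algebra $p_j\cA_jp_j$:
\begin{enumerate}
\item $E(pa)=E(h_ja)$ for every $a\in\cA_j$,
\item $\beta_1+\beta_2-1=E(p)^{-1}$, and
\item $\beta_j^{1/2}h_j\beta_j^{1/2}$ is the projection onto $\beta_j^{1/2}p_j\cH$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the projections on $\cH$ defined by
\[
t=p_1\vee f_1=f_1+p_1(1-f_1),\qquad r=t\wedge p_2\ge p.
\]
For $c\in\cB$ and $w\in\cW$, \eqref{eq:fWf} gives $t(c+w)f_1=(c+p_1w)f_1$. Thus, by \eqref{eq:W}, the space of operators $(\cB+\cW)f_1$ is invariant under left multiplication by $t$ and by $p_2$. It contains $f_1$, so another application of \eqref{eq:fWf} yields $f_1(tp_2t)^nf_1\in\cB f_1$ for every $n$. The powers $(tp_2t)^n$ converge strongly to $r$ by the spectral theorem, and $\cB f_1$ is a von Neumann algebra on $f_1\cH$. Hence
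\[
f_1rf_1=gf_1\quad\text{for some }g\in\cB.
\]
Compressing the inequalities $p\le r\le1$ by $e$, we find that $E(p)\le g\le1$. We can therefore define
\[
\beta_1=g^{-1},\qquad T_1=rf_1\beta_1.
\]
This operator satisfies
\begin{equation}\label{eq:T}
f_1T_1=f_1,\qquad pT_1=p\beta_1f_1,\qquad (1-p_2)T_1=0,\qquad (1-p_1)T_1=(1-p_1)f_1.
\end{equation}
The first equality holds by the choice of $\beta_1$, and the next two because $p\le r\le p_2$. The last follows from the first because $T_1=tT_1$ and $(1-p_1)t=(1-p_1)f_1$. Exchanging the indices, we obtain $\beta_2$ and $T_2$ with the corresponding properties.

By \eqref{eq:T}, the operator $T_1p_1$ is annihilated on the left by both $1-p_1$ and $1-p_2$. Therefore
\[
T_1p_1=pT_1p_1=p\beta_1p_1f_1.
\]
Multiply on the left by $f_1$ and on the right by $h_1$. Since $p\beta_1p_1h_1=p(p_1\beta_1p_1)h_1=p$, the result is $h_1f_1=f_1pf_1$. For $a\in\cA_1$ we have $f_1ae=ae$, so $eh_1ae=epae$. This is (1) for $j=1$, and the case $j=2$ is symmetric.

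The operator $S=(T_1+T_2-1)e$ is also annihilated on the left by both $1-p_1$ and $1-p_2$, by \eqref{eq:T} and because $f_je=e$. Therefore
\[
S=pS=p(\beta_1+\beta_2-1)e.
\]
Since $eT_j=ef_jT_j=e$, multiplication on the left by $e$ gives $e=E(p)(\beta_1+\beta_2-1)e$, and this is (2).

Finally, $h_j\beta_jh_j=h_j$, so $\beta_j^{1/2}h_j\beta_j^{1/2}$ is a selfadjoint idempotent. Its range is $\beta_j^{1/2}h_j\cH=\beta_j^{1/2}p_j\cH$, which proves (3).
\end{proof}

We can now prove \cite[Theorem 3.2]{BBL}. The last sentence of the statement is an addition; the equality $p=p_1\wedge p_2$ is obtained in \cite{BBL} only in the presence of a trace.

\begin{thm}\label{thm:bounded}
Let $X_1,X_2\in\cA_\sa$ be $E$-free, let $b\in\cB_\sa$, and suppose that $p=\ker(X_1+X_2-b)$ satisfies $E(p)>0$. Then there exist $b_1,b_2,\beta_1,\beta_2\in\cB_\sa$ such that, for $j=1,2$,
\begin{enumerate}
\item[(i)] $b=b_1+b_2$,
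\item[(ii)] $\beta_j>0$,
\item[(iii)] $p_j=\ker(X_j-b_j)$ is not zero,
\item[(iv)] $E(\ker((X_j-b_j)\beta_j^{-1/2}))=\beta_j^{1/2}E(p)\beta_j^{1/2}$, and
\item[(v)] $\beta_1+\beta_2-1=E(p)^{-1}$.
\end{enumerate}
Moreover, $p=p_1\wedge p_2$, and this equality determines $b_1$ and $b_2$ uniquely.
\end{thm}

\begin{proof}
Set $y=p$ and $s=X_1y=(b-X_2)y$. Lemma \ref{lem:commutator} applies with $Y_1=X_1$ and $Y_2=b-X_2$. Its second identity shows that
\[
b_1=E(s)E(y)^{-1}
\]
is selfadjoint, and its first identity reads $s^*=yb_1$. Taking adjoints, we get $(X_1-b_1)y=0$, that is, $(X_1-b_1)p=0$. Set $b_2=b-b_1$, so (i) holds and
\[
X_1+X_2-b=(X_1-b_1)+(X_2-b_2).
\]
This equality shows first that $(X_2-b_2)p=0$, so $p\le p_1\wedge p_2$, and then that $p_1\wedge p_2\le p$. In particular, (iii) holds. The equation $(X_j-b_j)p=0$ determines $b_j$ by Lemma \ref{lem:support}(1).

Since $p_j\in\cB\langle X_j\rangle$, Proposition \ref{prop:projections} provides $\beta_1,\beta_2$ satisfying (ii) and (v). The null space of $(X_j-b_j)\beta_j^{-1/2}$ is $\beta_j^{1/2}p_j\cH$, and thus
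\begin{equation}\label{eq:kernel}
\ker((X_j-b_j)\beta_j^{-1/2})=\beta_j^{1/2}h_j\beta_j^{1/2}.
\end{equation}
Property (iv) follows because $E(h_j)=E(p)$.
\end{proof}

The same argument proves \cite[Theorem 3.5]{BBL}, with the correction mentioned in the introduction. We denote by $E_j$ the trace preserving conditional expectation onto $\cB\langle X_j\rangle$.

\begin{thm}\label{thm:trace}
Let $(\cA,E,\cB)$ be tracial, let $X_1,X_2\in\widetilde\cA_\sa$ be $E$-free, let $b\in\cB_\sa$, and suppose that $p=\ker(X_1+X_2-b)$ satisfies $E(p)>0$. Then there exist $b_1,b_2\in\widetilde\cB_\sa$ and $\beta_1,\beta_2\in\cB_\sa$ for which all the conclusions of Theorem \emph{\ref{thm:bounded}} hold, as well as
\begin{enumerate}
\item[(vi)] $\ker((X_j-b_j)\beta_j^{-1/2})=\beta_j^{1/2}E_j(p)\beta_j^{1/2}$, $j=1,2$, and
\item[(vii)] $p=p_1\wedge p_2$ and $\tau(p_1)+\tau(p_2)=1+\tau(p)$.
\end{enumerate}
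If $X_1p$ is bounded, then $b_1,b_2\in\cB_\sa$.
\end{thm}

\begin{proof}
If $X_1p$ is bounded, take $y=p$ as before. Otherwise, take the element $y$ given by Lemma \ref{lem:support}(2) for $X=X_1$. In both cases, $y$ has range projection $p$, the operator $s=X_1y=(b-X_2)y$ is bounded, and $E(y)$ is invertible in $\widetilde\cB$. The proof of Theorem \ref{thm:bounded} then applies word for word, the calculations being made in $\widetilde\cA$. When $y=p$, it produces bounded $b_1$ and $b_2$.

By Proposition \ref{prop:projections}(1), $\tau(pa)=\tau(h_ja)$ for every $a\in\cB\langle X_j\rangle$. Thus $h_j=E_j(p)$, and \eqref{eq:kernel} becomes (vi). Finally,
\[
\tau(p_j)=\tau(p_j\beta_jh_j)=\tau(\beta_jh_j)=\tau(\beta_jE(p)),
\]
and (v) yields $\tau(p_1)+\tau(p_2)=\tau((E(p)^{-1}+1)E(p))=1+\tau(p)$.
\end{proof}

\section{Unbounded eigenvalues}\label{sec:unbounded}

The algebra $\widetilde\cB$ cannot be replaced by $\cB$ in Theorem \ref{thm:trace}. Take $\cA=\cB=L^\infty(0,1)$, let $E$ be the identity, and let $X_1(x)=1/x$, $X_2=-X_1$, and $b=0$. There are no nonzero reduced words, so $X_1$ and $X_2$ are $E$-free. We have $p=1$, and (vii) forces $b_1=X_1$, which is unbounded. The argument of \cite{BBL} does not apply here because the subordination function $\omega_1(z)=z+X_1$ does not take values in $\cB$.

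We conclude by checking that nothing is lost when that argument does apply. Condition (c) below is the subordination relation used in \cite{BBL}, required at a single point.

\begin{prop}
In Theorem \emph{\ref{thm:trace}}, $b_1$ and $b_2$ are bounded if and only if $X_1p$ is bounded. This happens in each of the following cases:
\begin{enumerate}
\item[(a)] $X_1$ or $X_2$ is bounded,
\item[(b)] $\cB$ is finite dimensional,
\item[(c)] $E_1((b+i-X_1-X_2)^{-1})=(\omega-X_1)^{-1}$ for some $\omega\in\cB$ with $\Im\omega>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The equivalence and case (a) follow from the last assertion of Theorem \ref{thm:trace} and the equalities $b_1p=X_1p=(b-X_2)p$. In case (b), $\widetilde\cB=\cB$. In case (c), set $G=(\omega-X_1)^{-1}$. The spectral theorem gives $p\le-\Im(b+i-X_1-X_2)^{-1}$, and hence
\[
\|\beta_1\|^{-1}p\le\|\beta_1\|^{-1}p_1\le h_1=E_1(p)\le-\Im G=G(\Im\omega)G^*.
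\]
Since $X_1G=\omega G-1$ is bounded, so is $X_1pX_1=(X_1p)(X_1p)^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} W. N. Anderson, Jr. and G. E. Trapp, \emph{Shorted operators. II}, SIAM J. Appl. Math. \textbf{28} (1975), 60--71.

\bibitem{ACSY} O. Arizmendi, G. C\'ebron, R. Speicher, and S. Yin, \emph{Universality of free random variables: atoms for non-commutative rational functions}, arXiv:2107.11507.

\bibitem{B17} S. T. Belinschi, \emph{A noncommutative version of the Julia--Wolff--Carath\'eodory theorem}, J. London Math. Soc. (2) \textbf{95} (2017), 541--566.

\bibitem{B18} S. T. Belinschi, \emph{Invariant projections for operators that are free over the diagonal}, arXiv:1811.03816.

\bibitem{BBL} S. T. Belinschi, H. Bercovici, and W. Liu, \emph{The atoms of operator-valued free convolutions}, arXiv:1903.09002. Statements and numbering refer to the arXiv text.

\bibitem{BMS} S. T. Belinschi, T. Mai, and R. Speicher, \emph{Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem}, J. Reine Angew. Math. \textbf{732} (2017), 21--53.

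\bibitem{BV} H. Bercovici and D. Voiculescu, \emph{Regularity questions for free convolution}, Oper. Theory Adv. Appl. \textbf{104}, Birkh\"auser, Basel, 1998, 37--47.

\bibitem{CS} I. Charlesworth and D. Shlyakhtenko, \emph{Free entropy dimension and regularity of non-commutative polynomials}, J. Funct. Anal. \textbf{271} (2016), 2274--2292.

\bibitem{JV} P. Julg and A. Valette, \emph{$K$-theoretic amenability for $SL_2(\mathbb{Q}_p)$, and the action on the associated tree}, J. Funct. Anal. \textbf{58} (1984), 194--215.

\bibitem{Len} R. Lenczewski, \emph{Decompositions of the free additive convolution}, J. Funct. Anal. \textbf{246} (2007), 330--365.

\bibitem{Lin} P. A. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993), 561--576.

\bibitem{MSY} T. Mai, R. Speicher, and S. Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, J. Funct. Anal. \textbf{285} (2023); arXiv:1905.08187.

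\bibitem{MvN} F. J. Murray and J. von Neumann, \emph{On rings of operators}, Ann. of Math. (2) \textbf{37} (1936), 116--229.

\bibitem{PV} M. Pimsner and D. Voiculescu, \emph{$K$-groups of reduced crossed products by free groups}, J. Operator Theory \textbf{8} (1982), 131--156.

\bibitem{V95} D. Voiculescu, \emph{Operations on certain non-commutative operator-valued random variables}, Ast\'erisque \textbf{232} (1995), 243--275.

\bibitem{V00} D. Voiculescu, \emph{The coalgebra of the free difference quotient and free probability}, Internat. Math. Res. Notices (2000), no.~2, 79--106.

\end{thebibliography}

\end{document}
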